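\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of rigidity for Bergman metrics]
{A Short Proof of the Rigidity of Extremal and cscK Bergman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebenfelt and Ganguly proved that the extremal, constant scalar curvature
and K\"ahler--Einstein conditions coincide for the Bergman metric of a
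bounded pseudoconvex domain in $\C^n$, $n\ge2$, with at least one smooth
strongly pseudoconvex boundary point. We give a short proof of this theorem
and of its extension to unbounded domains. The main step, unique
continuation from the boundary, is proved by integration by parts with an
explicit weight built from the Bergman kernel. The geometric estimates
needed all come from inverting Fefferman's Monge--Amp\`ere matrix. No normal
form for the metric is used, and no Carleman estimate is quoted.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded pseudoconvex domain $\Omega\subset\C^n$ and its Bergman
metric $g_B$. Here and below, $n\ge2$ and domains are connected. Curvature
conditions on $g_B$ tend to be very restrictive. For instance, the
Cheng--Yau conjecture predicts that, up to biholomorphism, the ball is the
only smoothly bounded pseudoconvex domain for which $g_B$ is Einstein; see
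\cite{FW,NS,HX,HHL}. This paper concerns the relation between three such
conditions. A K\"ahler metric is called cscK when its scalar curvature is
constant, and extremal when the gradient of its scalar curvature has
holomorphic $(1,0)$-part, so that
\[
 \text{K\"ahler--Einstein}\implies\text{cscK}\implies\text{extremal}.
\]
Sha reversed the first arrow for Bergman metrics of smoothly bounded
strongly pseudoconvex domains (see \cite[Section~1]{EG}). Ebenfelt and
Ganguly \cite{EG} then reversed both arrows under a hypothesis at a single
boundary point. Our purpose is to give a short proof of their theorem.

\begin{theorem}[Ebenfelt--Ganguly]\label{thm:main}
Suppose that the bounded pseudoconvex domain $\Omega\subset\C^n$, $n\ge2$,
has a boundary point near which $\partial\Omega$ is $C^\infty$ and strongly
pseudoconvex. Then each of the following properties of $g_B$ implies the
other two:
\begin{enumerate}[label=\textup{(\roman*)}]
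\item it is extremal;
\item its scalar curvature is constant;
\item it is K\"ahler--Einstein.
\end{enumerate}
\end{theorem}

As in \cite{EG}, the two nontrivial implications are treated separately.

\begin{theorem}\label{thm:extremal}
For $\Omega$ as in Theorem~\ref{thm:main}, an extremal Bergman metric
satisfies $\Scal(g_B)\equiv-n$.
\end{theorem}

\begin{theorem}\label{thm:csck}
For $\Omega$ as in Theorem~\ref{thm:main}, a cscK Bergman metric satisfies
$\Ric(g_B)=-g_B$.
\end{theorem}

\begin{remark}
For $n\ge3$, Theorem~\ref{thm:csck} was obtained independently by Li and Liu
\cite{LL}. They build on the result of Huang and Li \cite{HL} that, in those
dimensions, the cscK condition makes every strongly pseudoconvex boundary
point spherical.
\end{remark}

We keep the overall plan of \cite{EG,LL}. For Theorem~\ref{thm:extremal},
the holomorphic gradient of the scalar curvature is shown to have zero
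boundary values. For Theorem~\ref{thm:csck}, one starts from Sha's
observation that the logarithm $u$ of the normalized Bergman invariant is
$g_B$-harmonic. One shows that $u$ vanishes to infinite order on a piece of
the boundary, and deduces that $u=0$. The last step is the main difficulty.

Our simplification comes from working with the potential of the metric
itself. Let $K$ be the Bergman kernel on the diagonal, let $p$ be the given
boundary point, and put
\[
 v=\Bigl(\frac{\pi^n}{n!}K\Bigr)^{-1/(n+1)},\qquad
 \tau=\log\frac{(s^2-|z-p|^2)^4}{v}
\]
for a small $s>0$. Where $\tau$ is large, its complex Hessian is the metric
$g_B/(n+1)$ up to a small error. The rest of its Hessian is determined by
$\bar\partial$ of the $(1,0)$-gradient of $e^\tau$, and this gradient is an
explicit vector field that is $C^1$ up to the boundary. These two facts give
enough convexity to prove a Carleman estimate by two integrations by parts.
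The infinite-order vanishing is also quick, because it suffices to get just
past the indicial root $n$, and the classical form of Fefferman's expansion
does this.

Since the argument is local, it also gives the extension to unbounded
domains proved in \cite{EG} (and, for cscK metrics and $n\ge3$, in
\cite{LL}).

\begin{theorem}\label{thm:unbounded}
Let $p$ be a smooth strongly pseudoconvex boundary point of a pseudoconvex
domain $\Omega\subset\C^n$, $n\ge2$, which need not be bounded. Then $g_B$
is defined at all points of $\Omega$ near $p$. If it is extremal near $p$,
then it is positive definite on the whole set $\{K>0\}$ and satisfies
$\Ric(g_B)=-g_B$ there.
\end{theorem}

Section~\ref{sec:prelim} states the known facts about the Bergman kernel
that we use and computes the inverse metric. Theorem~\ref{thm:extremal} is
proved in Section~\ref{sec:extremal}. Section~\ref{sec:flat} gives the
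infinite-order vanishing, and Section~\ref{sec:uc} gives unique continuation
and Theorem~\ref{thm:csck}. Unbounded domains are treated in
Section~\ref{sec:unbounded}.

\begin{remark}
In \cite{EG}, unique continuation is proved by constructing a geodesic
normal form for an asymptotically complex hyperbolic reference metric,
applying H\"ormander's Carleman estimate uniformly in a family of rescaled
charts, and then patching and passing to limits. In \cite{LL} it is derived,
at spherical points, from the half-space analysis and the Carleman estimate
of Biquard and Herzlich \cite{BH}. Section~\ref{sec:uc} uses none of these
tools. We also dispense with the $\Theta$-calculus, the Cheng--Yau solution
and its boundary expansion, and the cancellation of third-order terms for
$n=2$, which \cite{EG} uses to prove infinite-order vanishing.

Several ideas in Section~\ref{sec:uc} are borrowed. Local unique continuation
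at infinity goes back to Mazzeo \cite{Maz} in the real hyperbolic setting.
The role of convex level sets is brought out by Vasy and Wunsch \cite{VW}.
The weight in \cite{EG} is, like ours, localized by adding the logarithm of
a cutoff. Splitting the conjugated operator into two parts and integrating
their product is the standard way to prove Carleman estimates.
\end{remark}

\section{Preliminaries and notation}\label{sec:prelim}

From now on $p$ is a smooth strongly pseudoconvex boundary point of a
pseudoconvex domain $\Omega$. Boundedness is assumed only in the proofs of
Theorems~\ref{thm:extremal} and~\ref{thm:csck}.

\subsection{Conventions on the Bergman metric}

Greek subscripts on functions denote partial derivatives, and repeated
indices are summed. We have
$(g_B)_{\alpha\bar\beta}=(\log K)_{\alpha\bar\beta}$ and
$\Ric_{\alpha\bar\beta}=-(\log\det g_B)_{\alpha\bar\beta}$, and
$\Scal(g_B)=(g_B)^{\alpha\bar\beta}\Ric_{\alpha\bar\beta}$. Fefferman's
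Monge--Amp\`ere operator is
\begin{equation}\label{eq:J}
 J(\rho)=(-1)^n\det
 \begin{pmatrix}\rho&\rho_{\bar\beta}\\
 \rho_\alpha&\rho_{\alpha\bar\beta}\end{pmatrix}
 =\rho^{n+1}\det\bigl((-\log\rho)_{\alpha\bar\beta}\bigr),
\end{equation}
where the second expression requires $\rho>0$. Wherever $g_B$ is defined,
put
\[
 v=\Bigl(\frac{\pi^n}{n!}K\Bigr)^{-1/(n+1)},\qquad
 g_{\alpha\bar\beta}=(-\log v)_{\alpha\bar\beta},\qquad
 \Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta},\qquad
 u=\log J(v).
\]
Thus $g=g_B/(n+1)$, and $u$ differs from $\log(\det g_B/K)$ by a constant.
Hence $u$ is real analytic and
\begin{equation}\label{eq:curvature}
 \Ric_{\alpha\bar\beta}=-(g_B)_{\alpha\bar\beta}-u_{\alpha\bar\beta},
 \qquad
 \Scal(g_B)+n=-\frac{\Delta u}{n+1}.
\end{equation}

\subsection{Localization and Fefferman's expansion}\label{subsec:known}

This subsection contains everything that we quote about the boundary
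behavior of $K$. All of it is also quoted in \cite{EG}.

There is a smoothly bounded strongly pseudoconvex domain $D\subset\Omega$
that coincides with $\Omega$ near $p$ and for which $K-K_D$ is smooth up to
the boundary near $p$. This is due to Engli\v s \cite{Eng01} for bounded
$\Omega$ and to Hsiao, Huang and Li \cite[Theorem~1.3]{HHL} in general. By
\cite{Fef76}, $D$ has a smooth defining function $r$, positive inside, with
$J(r)=1+O(r^{n+1})$, and this condition determines $r$ locally modulo
$O(r^{n+2})$. Fix a small ball $U$ centered at $p$, extend $r$ to $U$, and
write
\[
 W=\Omega\cap U=\{r>0\},\qquad M=\partial\Omega\cap U=\{r=0\}.
\]
Fefferman's expansion \cite{Fef74} of $K_D$ gives
\begin{equation}\label{eq:fefferman}
 K=\frac{n!}{\pi^n}\Bigl(\frac{\phi}{r^{n+1}}+\psi\log r\Bigr)
 \quad\text{on }W,\qquad \phi,\psi\in C^\infty(U),
\end{equation}
where the term $K-K_D$ has changed $\phi$ only by $O(r^{n+1})$. The
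coefficient $\phi$ has the following properties along $M$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $\phi=1+O(r^2)$. If $n=2$, then $\phi=1+O(r^3)$.
\item\label{F2} If $n\ge3$ and $\phi=1+O(r^3)$, then $M$ is locally
spherical.
\item\label{F3} If $M$ is locally spherical, then $\phi=1+O(r^{n+1})$.
\end{enumerate}
Indeed, by the work of Christoffers and Graham (see \cite{Gra} and
\cite[Proposition~2.1]{HX}), $(\phi-1)/r^2$ is smooth, and its boundary value
is zero for $n=2$ and a nonzero multiple of the squared norm of the
Chern--Moser tensor for $n\ge3$. In the latter case $M$ is locally spherical
if this tensor vanishes \cite{CM}. Property \ref{F3} expresses the local
invariance of \eqref{eq:fefferman}. A local CR equivalence with the sphere
extends to a one-sided biholomorphism $F$, smooth up to $M$. The function
$r_0=(1-|F|^2)|\det F'|^{-2/(n+1)}$ satisfies $J(r_0)=1$, so
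$r=r_0+O(r^{n+2})$. Localization and the transformation law of the kernel
show that $K-n!\,\pi^{-n}r_0^{-n-1}$ is smooth up to $M$, which gives
\ref{F3}; see also \cite[Section~2]{LL}.

We take $U$ so small that $W$ is connected, $K>0$ on $W$, and $\phi$ and
$J(r)$ are positive on $U$.

\subsection{Polyhomogeneous functions}

For $m\in\mathbb Z$, let $\cA^m$ consist of the functions $f\in C^\infty(W)$
with the following property. For every $N$ there is a finite sum $P$ of terms
\[
 a\,r^j(\log r)^k,\qquad a\in C^\infty(U),\quad j,k\in\mathbb Z,\quad
 j\ge m,\quad k\ge0,
\]
such that $f-P$, extended by zero, belongs to $C^N(U)$. We use the following
standard rules.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\cA^l\cA^m\subset\cA^{l+m}$, and first derivatives map
$\cA^m$ to $\cA^{m-1}$.
\item\label{A2} For $N\ge0$, elements of $\cA^{N+1}$ extend by zero to
$C^N(U)$. Elements of $\bigcap_m\cA^m$ thus extend by zero to $C^\infty(U)$;
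we call them \emph{flat}.
\item\label{A3} If $f\in\cA^m$ is real, $m\ge1$, and $G$ is smooth on an open
interval containing $0$ and the values of $f$, then
$G(f)-G(0)-G'(0)f\in\cA^{2m}$.
\item\label{A4} A finite sum $r^m\sum_k a_k(\log r)^k$ with
$a_k\in C^\infty(U)$ lies in $\cA^{m+1}$ if and only if every $a_k$ vanishes
on $M$.
\end{enumerate}
The first three follow from the Leibniz rule and Taylor's formula. For
\ref{A4}, note that elements of $\cA^1$ tend to zero at $M$, and examine the
$a_k$ starting from the highest $k$.

By \eqref{eq:fefferman}, the discrepancy between $v$ and $r$ is
\[
 \eta:=\log\frac rv=\frac1{n+1}\log\bigl(\phi+\psi r^{n+1}\log r\bigr).
\]
For $1\le m\le n+1$, rules \ref{A3} and \ref{A4} show that $\eta\in\cA^m$ if
and only if $\phi=1+O(r^m)$. Therefore \ref{F1}--\ref{F3} give
\begin{equation}\label{eq:gap}
 \eta\in\cA^2;\qquad \eta\in\cA^3\ \text{ if }n=2;\qquad
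 \eta\in\cA^3\implies\eta\in\cA^{n+1}.
\end{equation}
The last implication is trivial for $n=2$.

\subsection{The Monge--Amp\`ere matrix and the inverse metric}

We have $v-r\in\cA^3$, and hence $J(v)\in1+\cA^1$. Moreover,
$v-r\phi^{-1/(n+1)}\in\cA^{n+2}\subset\cA^4$, so $v$ extends to a function in
$C^3(U)$. Shrink $U$ so that $J(v)>0$ on $U$. Since $\log K$ is
plurisubharmonic, \eqref{eq:J} shows that $g$ is positive definite on $W$.
The next lemma is a form of a classical computation; compare
\cite{LM,GL,Eng08}.

\begin{lemma}\label{lem:inverse}
There are functions $\kappa,\xi^\alpha,A^{\alpha\bar\beta}\in C^1(U)$, whose
restrictions to $W$ lie in $\cA^0$, such that
\begin{equation}\label{eq:inverse}
 g^{\alpha\bar\beta}=vA^{\alpha\bar\beta},\qquad
 A^{\alpha\bar\beta}v_{\bar\beta}=v\xi^\alpha,\qquad
 \xi^\alpha v_\alpha=1-\kappa v.
\end{equation}
In particular, $|\partial\log v|_g^2=1-\kappa v$. Furthermore,
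\begin{equation}\label{eq:mapping}
 f\in\cA^m\implies
 g^{\alpha\bar\beta}f_{\bar\beta}\in\cA^{m+1},\quad
 g^{\alpha\bar\beta}f_{\mu\bar\beta}\in\cA^m,\quad
 \Delta f\in\cA^m.
\end{equation}
\end{lemma}

\begin{proof}
Define the functions as the entries of the Hermitian matrix
\[
 \begin{pmatrix}\kappa&\xi^\alpha\\
 \overline{\xi^\beta}&-A^{\alpha\bar\beta}\end{pmatrix}
 =\begin{pmatrix}v&v_{\bar\beta}\\
 v_\alpha&v_{\alpha\bar\beta}\end{pmatrix}^{-1},
\]
where $\beta$ indexes the rows on the left. Cramer's rule gives the stated
regularity. Multiplying out, we find
\[
 \kappa v+\xi^\alpha v_\alpha=1,\qquad
 A^{\alpha\bar\beta}v_\alpha=v\overline{\xi^\beta},\qquad
 \overline{\xi^\beta}v_{\bar\mu}-A^{\alpha\bar\beta}v_{\alpha\bar\mu}
 =\delta_{\beta\mu}.
\]
As $g_{\alpha\bar\mu}=v^{-2}v_\alpha v_{\bar\mu}-v^{-1}v_{\alpha\bar\mu}$,
the last two identities give
$vA^{\alpha\bar\beta}g_{\alpha\bar\mu}=\delta_{\beta\mu}$. This proves
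\eqref{eq:inverse}.

It follows that $g^{\alpha\bar\beta}\in\cA^1$ and, since $v-r\in\cA^3$, that
$g^{\alpha\bar\beta}r_{\bar\beta}\in\cA^2$. Differentiating the terms
$ar^j(\log r)^k$ now gives the first assertion in \eqref{eq:mapping}. Apply
it to $f_\mu\in\cA^{m-1}$ to get the second, and take the trace to get the
third.
\end{proof}

\subsection{Boundary asymptotics of the Bergman invariant}

\begin{proposition}\label{prop:u}
If $\eta\in\cA^m$ with $2\le m\le n+1$, then $u\in\cA^m$. In particular, $u$
and $\Scal(g_B)+n$ always lie in $\cA^2$. Moreover,
\begin{equation}\label{eq:linear}
 u\equiv\Delta\eta-(n+1)\eta\pmod{\cA^3}.
\end{equation}
\end{proposition}

\begin{proof}
Since $r=ve^\eta$, we have
$(-\log r)_{\alpha\bar\beta}=g_{\alpha\bar\beta}-\eta_{\alpha\bar\beta}$, and
\eqref{eq:J} gives
\[
 u=\log J(r)-(n+1)\eta
 -\log\det\bigl(\delta_{\alpha\mu}
 -g^{\alpha\bar\beta}\eta_{\mu\bar\beta}\bigr).
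\]
Here $\log J(r)\in\cA^{n+1}$. By \eqref{eq:mapping} and \ref{A3}, the
logarithm of the determinant equals $-\Delta\eta$ modulo $\cA^{2m}$. Hence
$u\in\cA^m$. By \eqref{eq:gap} we may always take $m=2$, which gives
$u\in\cA^2$ and \eqref{eq:linear}. The claim about the scalar curvature
follows from \eqref{eq:curvature} and \eqref{eq:mapping}.
\end{proof}

\section{Extremal Bergman metrics}\label{sec:extremal}

The argument here is that of \cite[Section~3]{EG}, with boundary uniqueness
supplied by Rad\'o's theorem \cite[Section~15.1]{Rud}: a continuous function
on a domain in $\C^n$ that is holomorphic off its zero set is holomorphic.

\begin{lemma}\label{lem:extremal}
If $g_B$ is extremal on $W$, then $\Scal(g_B)=-n$ and $\Delta u=0$ on $W$.
\end{lemma}

\begin{proof}
The functions $g^{\alpha\bar\beta}\partial_{\bar\beta}\Scal(g_B)$ are
holomorphic on $W$ by hypothesis, and they lie in $\cA^3$ by
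Proposition~\ref{prop:u} and \eqref{eq:mapping}. Their extensions by zero
are continuous on $U$, hence holomorphic by Rad\'o's theorem. These
extensions vanish on $\{r<0\}$ and therefore on all of $U$. So the real
function $\Scal(g_B)+n$ is constant on $W$. It lies in $\cA^2$, so it is
zero, and \eqref{eq:curvature} gives $\Delta u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The scalar curvature is real analytic on $\Omega$, and it equals $-n$ on $W$
by Lemma~\ref{lem:extremal}.
\end{proof}

\section{Constant scalar curvature: indicial analysis}\label{sec:flat}

We apply the usual indicial argument (compare \cite{GL,EG}) both to $u$ and
to $\eta$.

\begin{lemma}[Indicial step]\label{lem:indicial}
Let $c\ne m(m-n)$ be a constant. If $f\in\cA^m$ and
$\Delta f-cf\in\cA^{m+1}$, then $f\in\cA^{m+1}$.
\end{lemma}

\begin{proof}
Put $t=-\log r=-\log v-\eta$. Since $\Delta(-\log v)=n$ and $\eta\in\cA^2$,
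Lemma~\ref{lem:inverse} gives
\[
 \Delta t\in n+\cA^1,\qquad |\partial t|_g^2\in1+\cA^1,\qquad
 g^{\alpha\bar\beta}t_{\bar\beta}\in\cA^1.
\]
Let $a\in C^\infty(U)$ and $y(t)=e^{-mt}t^k=r^mt^k$. Then
$\Delta a\in\cA^1$, and the chain rule gives, modulo $\cA^{m+1}$,
\[
 \Delta\bigl(a\,y(t)\bigr)\equiv a\,(y''+ny')
 =a\,r^m\bigl(m(m-n)t^k+\text{lower powers of }t\bigr).
\]
Write $f\equiv r^m\sum_{k=0}^l a_kt^k$ modulo $\cA^{m+1}$. The operator
$\Delta$ preserves $\cA^{m+1}$, so $\Delta f-cf$ has the same form, with top
coefficient $(m(m-n)-c)a_l$. By \ref{A4}, $a_l$ vanishes on $M$, and the term
$r^ma_lt^l$ can be dropped. Repeating this removes all the terms.
\end{proof}

\begin{proposition}[Infinite-order vanishing]\label{prop:flat}
If $\Delta u=0$ on $W$, then $u$ is flat.
\end{proposition}

\begin{proof}
We first show that $\eta\in\cA^3$. For $n=2$ this is part of \eqref{eq:gap}.
For $n\ge3$ we follow the idea of \cite{HL}. Apply
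Lemma~\ref{lem:indicial} to $u$, with $m=2$ and $c=0$, to get $u\in\cA^3$. By
\eqref{eq:linear}, the lemma then applies to $\eta$, with $m=2$ and $c=n+1$,
and gives $\eta\in\cA^3$.

In every dimension, \eqref{eq:gap} now gives $\eta\in\cA^{n+1}$, so
$u\in\cA^{n+1}$ by Proposition~\ref{prop:u}. Since $m(m-n)\ne0$ for
$m\ge n+1$, Lemma~\ref{lem:indicial} shows inductively that $u\in\cA^m$ for
all $m$.
\end{proof}

\section{Local unique continuation at the boundary}\label{sec:uc}

We give $W$ the Riemannian metric in which the real vector
$X=X^\alpha\partial_\alpha+\overline{X^\alpha}\partial_{\bar\alpha}$ has
$|X|^2=2g_{\alpha\bar\beta}X^\alpha\overline{X^\beta}$. Gradients, Hessians,
integrals and $L^2$ norms refer to this metric. Its Laplace--Beltrami
operator is $L=2\Delta$, and $|\nabla f|^2=2|\partial f|_g^2$ for real $f$.

Choose $0<s\le1$ such that $U_0=\{|z-p|<s\}$ is relatively compact in $U$.
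On $W\cap U_0$ define
\[
 h=s^2-|z-p|^2,\qquad \tau=\log\frac{h^4}{v},\qquad V=\nabla\tau,\qquad
 q=L\tau-b,\quad\text{where }b=2n-1.
\]
Note that $0<h\le1$ and that $\tau(z)\to+\infty$ as $z\to p$.

\begin{lemma}[Convexity of the weight]\label{lem:weight}
There is $T>0$ such that, on the set $E=\{\tau\ge T\}$, we have $|q|\le2$ and
\begin{align}
 2\nabla^2\tau(X,X)-q|X|^2&\ge-(X\tau)^2
 \quad\text{for all real vectors }X,\label{eq:W1}\\
 2\nabla^2\tau(V,V)+q|V|^2&\ge1.\label{eq:W2}
\end{align}
\end{lemma}

\begin{proof}
Put $\epsilon=e^{-\tau/2}=\sqrt v/h^2$. All estimates in this proof are
uniform on $\{\epsilon\le1\}$, and tensors are measured with $g$. Since
$g^{\alpha\bar\beta}=O(v)$ and $g_{\alpha\bar\beta}=O(v^{-2})$, we have
\begin{equation}\label{eq:lengths}
 |dz_\alpha|_g\le C\sqrt v,\qquad |\partial_\alpha|_g\le C/v.
\end{equation}
Hence $|\partial\log h|_g\le C\sqrt v/h\le C\epsilon$ and
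$|\partial\bar\partial\log h|_g\le Cv/h^2\le C\epsilon$. As
$\tau=-\log v+4\log h$ and $|\partial\log v|_g^2=1-\kappa v$, it follows that
\begin{equation}\label{eq:11}
 |\partial\tau|_g^2=1+O(\epsilon),\qquad
 |\tau_{\alpha\bar\beta}-g_{\alpha\bar\beta}|_g=O(\epsilon).
\end{equation}
In particular, $|V|^2=2+O(\epsilon)$ and $q=1+O(\epsilon)$.

By \eqref{eq:inverse}, the $(1,0)$-gradient of $e^\tau=h^4/v$ has components
\[
 Z^\alpha=g^{\alpha\bar\beta}(e^\tau)_{\bar\beta}
 =4h^3A^{\alpha\bar\beta}h_{\bar\beta}-h^4\xi^\alpha.
\]
The functions $A^{\alpha\bar\beta}$ and $\xi^\alpha$ are $C^1$ on $U$, so
$\partial_{\bar\mu}Z^\alpha=O(h^2)$. By \eqref{eq:lengths},
\[
 |\bar\partial Z|_g\le Ch^2/\sqrt v=C\epsilon\,e^\tau.
\]
On the other hand, because $g$ is K\"ahler,
$\partial_{\bar\mu}Z^\alpha
=e^\tau g^{\alpha\bar\beta}
(\tau_{;\bar\beta\bar\mu}+\tau_{\bar\beta}\tau_{\bar\mu})$,
where the semicolon denotes covariant derivatives. Taking conjugates, we get
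\begin{equation}\label{eq:20}
 |\tau_{;\alpha\beta}+\tau_\alpha\tau_\beta|_g=O(\epsilon).
\end{equation}

For a real vector $X$, put $\zeta=\tau_\alpha X^\alpha$, so that
$X\tau=2\re\zeta$. By \eqref{eq:11} and \eqref{eq:20},
\[
 \nabla^2\tau(X,X)
 =2\tau_{\alpha\bar\beta}X^\alpha\overline{X^\beta}
 +2\re\bigl(\tau_{;\alpha\beta}X^\alpha X^\beta\bigr)
 =(1+O(\epsilon))|X|^2-2\re(\zeta^2).
\]
Since $4\re(\zeta^2)\le(X\tau)^2$, the left side of \eqref{eq:W1} is at least
$(1-C\epsilon)|X|^2-(X\tau)^2$. For $X=V$ we have
$\zeta=|\partial\tau|_g^2=1+O(\epsilon)$, so
$\nabla^2\tau(V,V)=O(\epsilon)$, and the left side of \eqref{eq:W2} is
$2+O(\epsilon)$. As $\epsilon\le e^{-T/2}$ on $E$, any large $T$ will do.
\end{proof}

The set $E$ is closed in $W$ and relatively compact in $U$. Let $\cF$ be the
space of smooth functions on $\C^n$ that vanish outside $E$. Such functions
have compact support and vanish to infinite order on $M$, and $\cF$ is closed
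under differentiation.

Call a smooth function on $W\cap U_0$ \emph{tempered} if it and each of its
Euclidean derivatives are bounded on $E$ by a constant times a power of
$1/r$. On $E$ we have $h^4\ge v$, and $v$ is comparable to $r$. Hence $\tau$,
the functions $e^{\gamma\tau}$ for $\gamma>0$, and the coefficients of $g$
and $g^{-1}$ are tempered. By the Leibniz rule, the product of a tempered
function and a flat function extends by zero to an element of $\cF$, provided
one of the factors vanishes outside $E$. In particular, a vector field with
coefficients in $\cF$ still has coefficients in
$\cF\subset C_c^\infty(\C^n)$ after multiplication by the volume density. Its
divergence therefore integrates to zero. This justifies the integrations by
parts below.

\begin{proposition}[Carleman estimate]\label{prop:carleman}
For real $f\in\cF$ and $\gamma\ge\max(16,b)$,
\[
 \gamma^{3/2}\|e^{\gamma\tau}f\|\le2\,\|e^{\gamma\tau}Lf\|.
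\]
\end{proposition}

\begin{proof}
Let $w=e^{\gamma\tau}f\in\cF$. Then
\begin{equation}\label{eq:conjugate}
 e^{\gamma\tau}Lf=Sw-\gamma Rw-\gamma qw,\qquad\text{where}\quad
 Sw=Lw+\gamma^2|V|^2w,\quad Rw=2Vw+bw.
\end{equation}
We have $\operatorname{div}V=q+b$ and
\[
 2\langle\nabla w,\nabla(Vw)\rangle
 =2\nabla^2\tau(\nabla w,\nabla w)+V|\nabla w|^2,\qquad
 V|V|^2=2\nabla^2\tau(V,V).
\]
Integrating by parts and using Lemma~\ref{lem:weight}, we obtain
\begin{align*}
 -\int Lw\,Rw
 &=\int\bigl(2\nabla^2\tau(\nabla w,\nabla w)-q|\nabla w|^2\bigr)
 \ge-\|Vw\|^2,\\
 -\int|V|^2w\,Rw
 &=\int\bigl(2\nabla^2\tau(V,V)+q|V|^2\bigr)w^2\ge\|w\|^2.
\end{align*}
Also $2\|Vw\|^2=\frac12\|Rw-bw\|^2\le\|Rw\|^2+b^2\|w\|^2$. Therefore
\begin{align*}
 \|Sw-\gamma Rw\|^2
 &\ge\gamma^2\|Rw\|^2-2\gamma\int Sw\,Rw\\
 &\ge\gamma^2\|Rw\|^2+2\gamma^3\|w\|^2-2\gamma\|Vw\|^2\\
 &\ge(\gamma^2-\gamma)\|Rw\|^2+(2\gamma^3-b^2\gamma)\|w\|^2
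 \ \ge\ \gamma^3\|w\|^2.
\end{align*}
Since $|q|\le2$, \eqref{eq:conjugate} gives
$\|e^{\gamma\tau}Lf\|\ge(\gamma^{3/2}-2\gamma)\|w\|
\ge\frac12\gamma^{3/2}\|w\|$.
\end{proof}

\begin{proposition}[Unique continuation]\label{prop:uc}
A real flat function $f$ with $\Delta f=0$ on $W$ vanishes at all points of
$W$ near $p$.
\end{proposition}

\begin{proof}
Take $\chi\in C^\infty(\mathbb R)$ equal to $0$ on $(-\infty,T]$ and to $1$
on $[T+1,\infty)$. Then $\chi(\tau)$ is tempered and vanishes outside $E$, so
$f_0=\chi(\tau)f$ belongs to $\cF$. So does $Lf_0$, and in particular
$\|Lf_0\|<\infty$. On $\{\tau>T+1\}$ we have $f_0=f$ and $Lf_0=0$.
Proposition~\ref{prop:carleman} therefore gives, for all large $\gamma$,
\[
 \gamma^{3/2}e^{\gamma(T+1)}\|f\|_{L^2(\{\tau>T+1\})}
 \le2\,\|e^{\gamma\tau}Lf_0\|
 \le2\,e^{\gamma(T+1)}\|Lf_0\|.
\]
Letting $\gamma\to\infty$ shows that $f=0$ on $\{\tau>T+1\}$. This set
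contains all points of $W$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csck}]
A cscK metric is extremal, so $\Delta u=0$ on $W$ by
Lemma~\ref{lem:extremal}. By Propositions~\ref{prop:flat} and~\ref{prop:uc},
$u$ vanishes near $p$. Being real analytic, it vanishes on $\Omega$, and
\eqref{eq:curvature} gives $\Ric(g_B)=-g_B$.
\end{proof}

Together with Theorem~\ref{thm:extremal}, this proves
Theorem~\ref{thm:main}.

\section{Extension to unbounded domains}\label{sec:unbounded}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
We saw in Section~\ref{sec:prelim} that $K>0$ and $g_B>0$ on $W$. Suppose
that $g_B$ is extremal near $p$, and shrink $U$ so that it is extremal on
$W$. Lemma~\ref{lem:extremal} and Propositions~\ref{prop:flat}
and~\ref{prop:uc} give $u=0$ near $p$. By \eqref{eq:J}, this means that
$\det g_B=C_nK$ near $p$, where $C_n=(n+1)^n\pi^n/n!$. Following
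\cite[Section~7]{EG}, we clear denominators and write this as
\[
 \det\bigl(KK_{\alpha\bar\beta}-K_\alpha K_{\bar\beta}\bigr)=C_nK^{2n+1}.
\]
Both sides are real analytic on $\Omega$, so they agree everywhere. On
$\{K>0\}$, the positive semidefinite matrix $((\log K)_{\alpha\bar\beta})$
thus has determinant $C_nK>0$. Hence it is positive definite, and
$\Ric_{\alpha\bar\beta}=-(\log K)_{\alpha\bar\beta}
=-(g_B)_{\alpha\bar\beta}$.
\end{proof}

\end{document}
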